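\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\qed}{\hfill\ensuremath{\Box}\medskip}
\newenvironment{proof}{\noindent\emph{Proof. }}{\qed}

\newcommand{\size}{\ensuremath{\mathrm{size}}}
\newcommand{\node}{\ensuremath{\mathrm{node}}}
\newcommand{\piece}{\ensuremath{\mathrm{piece}}}
\newcommand{\nil}{\ensuremath{\mathrm{nil}}}
\newcommand{\lightdepth}{\ensuremath{\mathrm{lightdepth}}}
\newcommand{\Split}{\textsc{Split}}
\newcommand{\Report}{\textsc{Report}}

\title{Viterbi Decoding and General Traceback\\ in Linear Space and Two Passes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a hidden Markov model with $n$ states and $m$ transitions and a sequence of $T$ observations, the decoding problem is to find a most likely sequence of states. Viterbi's algorithm takes $O(mT)$ time. It finds the probability of the best sequence in $O(n)$ space, but needs a table of $nT$ back pointers to find the sequence itself. Hirschberg's method removes such a table for string alignment at a constant factor in time. For general models, the known ways to reach linear space lose a logarithmic factor. We remove this loss and decode every model in $O(mT)$ time and $O(n+T)$ space, running the forward computation only twice. More generally, if a dynamic program whose solution is a path computes the optimal value in time $t$ and space $s$, then we report the path in time $O(t)$ and space $O(s+\sqrt t)$, and in space $O(s)$ whenever $t$ is polynomial in $s$. This gives linear space at no asymptotic cost in time for sequence-to-graph alignment, approximate regular expression matching, shortest paths with a bounded number of edges, and longest monotone paths in line arrangements. We also show that both the second pass and the square root are necessary in a streaming model.
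\end{abstract}

\section{Introduction}
A \emph{hidden Markov model} consists of $n$ states, $m \geq n$ transitions, an initial distribution $\pi$, a probability $a(u,v)$ for each transition $(u,v)$, and a probability $e(v,o)$ that state $v$ emits symbol $o$. Given observations $o_1,\ldots,o_T$ of positive probability, the \emph{decoding problem} is to find states $v_1,\ldots,v_T$ maximizing $\pi(v_1)e(v_1,o_1)\prod_{i=2}^T a(v_{i-1},v_i)e(v_i,o_i)$. Decoding is a standard tool in communication, speech recognition, and sequence analysis~\cite{Viterbi1967,Rabiner1989}.

Viterbi's algorithm~\cite{Viterbi1967} fills a table with $T$ rows of $n$ entries in $O(mT)$ time. A row depends only on the row before it, so the optimal value can be found in $O(n)$ space. To find the states, the algorithm stores a \emph{back pointer} from each entry to the entry it was derived from, and follows these pointers from the last row. This step, the \emph{traceback}, uses $\Theta(nT)$ space. Many other dynamic programs show the same gap between the space for the value and the space for the solution.

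For string alignment, Hirschberg~\cite{Hirschberg1975} closed the gap in 1975. He finds the entry of the optimal path in the middle row and recurses on both halves. The two subproblems split the columns between them, so the work decreases geometrically. In a general model any state may occur in both halves. The work then stays the same on every level of the recursion, and the time becomes $O(mT\log T)$. The alternative is \emph{checkpointing}, which saves some rows and recomputes the others. With $p$ levels it takes $O(pmT)$ time and $O(pnT^{1/p})$ space~\cite{GHS1997,BMR1997,TH1998}. This trade-off between a logarithmic factor in time and a polynomial factor in space goes back at least to Munro and Ramirez~\cite{MR1982}, and recurs in pattern matching~\cite{MM1989}, computational geometry~\cite{EG1989,CDHX2003}, and genome graph alignment~\cite{JZGA2020}. To the best of our knowledge, it has remained open whether traceback is possible in general with linear space and constant overhead in time. For $T=n$, for instance, the best bounds were $O(mT\log T)$ time with $O(n)$ space, and $O(mT)$ time with $O(n^{1+\varepsilon})$ space.

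\subsection{Results}
We work on a RAM with logarithmic word size. The input is read-only, the output is written sequentially and cannot be read, and space is the number of words of working memory. As usual, a score takes $O(1)$ words and arithmetic on scores takes constant time. We answer the question above in the affirmative.

\begin{theorem}\label{thm:viterbi}
The decoding problem for $n$ states, $m$ transitions, and $T$ observations can be solved in $O(mT)$ time and $O(n+\sqrt{nT})=O(n+T)$ space. If $T\leq n^{c}$ for a constant $c$, it can be solved in $O(mT)$ time and $O(n)$ space.
\end{theorem}

The algorithm is deterministic, and it assumes nothing about the transitions or the probabilities. Its output is identical to that of the full-table algorithm, including the way ties are broken.

Theorem~\ref{thm:viterbi} is a case of a general result. Consider any algorithm in which each new entry gets a back pointer to one entry that is currently in memory. We call the sequence of these events a \emph{pointer stream}; the formal definition is in Sec.~\ref{sec:preliminaries}.

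\begin{theorem}\label{thm:main}
Let $\mathcal A$ be a deterministic algorithm that runs in time $t$ and space $s$ and produces a pointer stream with at most $M$ steps. We can output the traceback of the stream
\begin{itemize}
\item[(i)] in $O(t)$ time and $O(s+\sqrt M)$ space, using two consecutive runs of $\mathcal A$;
\item[(ii)] in $O(pt)$ time and $O(p(s+M^{1/p}))$ space, for any integer $p$ with $2\leq p\leq\log M$.
\end{itemize}
\end{theorem}

In checkpointing the root \emph{multiplies} the space of the forward computation, whereas here it is \emph{added}. Since we may take $M\leq t$, traceback costs only a constant factor in both time and space whenever $t\leq s^{O(1)}$. We give several applications in Sec.~\ref{sec:applications}.

Finally, part (i) is close to the best possible for algorithms that see only the stream.

\begin{theorem}\label{thm:lower}
Suppose that a deterministic algorithm with $S$ bits of memory outputs the traceback of every pointer stream with two registers and at most $M$ steps, using $p\leq M$ consecutive passes over the stream. Then $S\geq\frac13\sqrt{M/p}-O(\log M)$. If $p=1$, then $S\geq M/2-O(\log M)$.
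\end{theorem}

\subsection{Techniques}
Our method has some resemblance to the linear-space algorithm of Bille and G{\o}rtz~\cite{BG2012} for arc-annotated subsequence matching. They take the tree that underlies their dynamic program, classify its parts as heavy or light by size, and let this classification decide which intermediate results are held in memory. A counting argument on the sizes then shows that few results are held at once.

We work with a different tree, namely the tree formed by the back pointers. The obstacle is that this tree is not part of the input. It is too large to store, and the size of a subtree is known only long after its root has left memory. Hence we cannot compute a heavy-path decomposition as they do. Instead, we cut the tree into connected \emph{pieces} while it grows. A piece accepts new nodes until it has $k$ of them, at which point it is \emph{heavy}. Each later child of one of its nodes begins a new piece.

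In the first pass we keep one constant-size record per piece. A tree with $M$ nodes has at most $M/k$ heavy pieces, so we keep all of their records. There may be far more light pieces, but a light piece has no piece below it, and we can forget it as soon as its nodes have left memory. At the end, the records tell us where the solution enters and leaves each piece it visits. In the second pass we replay the computation and store only these pieces, one at a time. This takes $O(k)$ additional space, and $k\approx\sqrt M$ balances the two passes. Applying the same step inside the pieces gives Theorem~\ref{thm:main}(ii).

Bille and G{\o}rtz also compress their stored results, using that these are monotone. Our tables have no such structure, and we do not use compression.

\subsection{Related Work}
The closest earlier work is the general method of Chen, Daescu, Hu, and Xu~\cite{CDHX2003} for finding a path without storing the tree of optimal paths. They keep a sample of the tree and recurse between the sampled nodes of the path. This has constant overhead when the subproblems shrink, as in Hirschberg's algorithm, and otherwise gives the trade-off described above. Checkpointing is also the standard way to reverse an entire computation~\cite{Griewank1992}. We gain over it because a traceback needs just one entry from each row.

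For decoding, \v{S}r\'amek, Brejov\'a, and Vina\v{r}~\cite{SBV2007} discard the back pointers that can no longer be reached. This often saves most of the space, but needs $\Theta(nT)$ in the worst case. Ciaperoni et al.~\cite{CGKK2022} divide the states as well as the observations. This helps when few states can occur on both sides of the division, which is not so if, say, all transitions are allowed. For the automata that arise from regular expressions, Bille and G{\o}rtz~\cite{BG2022} find an accepting path in linear space with constant overhead, using the small separators of these automata. We obtain the same bounds for all automata, with or without weights.

Cutting a tree into pieces of bounded size is a classical device in data structures; see Frederickson~\cite{Frederickson1985} and Gabow and Tarjan~\cite{GT1985}, who also treat growing trees. In these works the tree is stored. A separate line of work spends more time to compute the optimal \emph{value} in less space than a single row~\cite{KHO2021,CDKMR2026}.

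\subsection{Outline}
Sec.~\ref{sec:preliminaries} defines pointer streams, and Sec.~\ref{sec:pieces} introduces the decomposition into pieces. Sec.~\ref{sec:algorithm} gives the two-pass algorithm, and Sec.~\ref{sec:levels} reduces its space further. We derive Theorem~\ref{thm:viterbi} and the other applications in Sec.~\ref{sec:applications} and prove the lower bounds in Sec.~\ref{sec:lower}.

\section{Preliminaries and Notation}\label{sec:preliminaries}
A \emph{pointer stream} with $N$ \emph{registers} is a sequence of \emph{steps} numbered $1,2,\ldots$. Step $u$ consists of two registers $a_u,c_u\in\{1,\ldots,N\}$ and a \emph{label} of $O(1)$ words, which may be empty. The step creates a \emph{node}, also called $u$, carrying this label. If $u>1$, the \emph{parent} of $u$ is the node held by register $a_u$ just before the step; this register must hold a node. Then $u$ is placed in register $c_u$, replacing whatever was there.

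The nodes form a tree with root $1$ in which every node is larger than its parent. We count a node among its own ancestors and descendants. The \emph{traceback} of the stream is the sequence of nonempty labels on the path from the root to the last node, in this order.

An algorithm \emph{produces} a stream if it emits the steps one by one as it runs. It does not store them. If the algorithm runs in time $t$ and space $s$, we require $N=O(\min\{s,t\})$, and we assume that $N$ and an upper bound $M$ on the number of steps are known in advance. A deterministic algorithm produces the same stream each time it is run on the same input.

Most of our applications have the following form. Let $G$ be a directed graph with edge weights $w$ and a source $\sigma$, usually given implicitly. A \emph{relaxation algorithm} on $G$ has $N$ variables, each holding a vertex and a value, and may use other memory in any way. It begins by writing $(\sigma,0)$ to a variable. Every later \emph{write} takes a variable holding some $(v,d)$ and stores in a variable either $(v,d)$ or $(v',d+w(v,v'))$ for an edge $(v,v')$. Storing the best of several candidates is a single write from the winning candidate. At the end the algorithm selects one variable as its \emph{answer}.

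\begin{lemma}\label{lem:relaxation}
A relaxation algorithm with $W$ writes and answer $(v,d)$ can be made to produce a pointer stream with $W+1$ steps whose traceback is a walk from $\sigma$ to $v$ of weight $d$. Its time and space grow by at most a constant factor.
\end{lemma}
\begin{proof}
Use one register per variable. For each write, emit a step from the variable read to the variable written, labeled by the edge used, if any. By induction on the writes, if a variable holds $(v,d)$, then the labels on the path from the root to the node in its register form a walk from $\sigma$ to $v$ of weight $d$. Finish with an unlabeled step that reads the register of the answer.
\end{proof}

\section{Heavy and Light Pieces}\label{sec:pieces}
Fix a pointer stream. If $r$ is an ancestor of $x$, the \emph{region} $R(r,x)$ is the set of descendants $u$ of $r$ with $u\leq x$. In other words, it is the subtree of $r$ at the moment when $x$ has been created. Let $\size(r,x)=|R(r,x)|$. The region contains the path from $r$ to $x$, and it contains the parent of each of its nodes other than $r$.

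\begin{definition}\label{def:pieces}
Let $k\geq1$ be an integer. The \emph{$k$-decomposition} of $R(r,x)$ is obtained by handling its nodes in increasing order. The node $r$ begins a new \emph{piece}. Any other node joins the piece of its parent if that piece currently has fewer than $k$ nodes, and otherwise begins a new piece. The node that begins a piece is its \emph{top}. A piece is \emph{heavy} once it has $k$ nodes, and \emph{light} until then.
\end{definition}

Every node of a piece, except the top, has its parent in the piece. The following lemma contains the properties that we need. Part (iii) is what will allow the second pass to recognize a piece without knowing anything about the other pieces.

\begin{lemma}[Piece Lemma]\label{lem:pieces}
The $k$-decomposition of $R(r,x)$ has the following properties.
\begin{itemize}
\item[(i)] There are at most $\size(r,x)/k$ heavy pieces.
\item[(ii)] If $z\neq r$ is a top, then the piece of the parent of $z$ is heavy when $z$ is handled.
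\item[(iii)] If $y$ belongs to the piece with top $z$, then $\size(z,y)\leq k$.
\end{itemize}
\end{lemma}
\begin{proof}
The pieces are disjoint, which gives (i), and (ii) is the rule for beginning a piece.

For (iii), let $P$ be the piece. The claim is trivial if $y=z$. Otherwise $P$ is light just before $y$ is handled, and therefore at all earlier times. We show by induction on $u$ that every $u\in R(z,y)$ belongs to $P$. This holds for $u=z$. Any other $u\in R(z,y)$ has a smaller parent in $R(z,y)$, which belongs to $P$ by induction. Since $u\leq y$, the piece $P$ is light when $u$ is handled, so $u$ joins it. Thus $\size(z,y)\leq|P|\leq k$.
\end{proof}

Cut the path from $r$ to $x$ at every edge that joins two different pieces. We describe the resulting subpaths by their first and last nodes $(r_1,x_1),\ldots,(r_q,x_q)$, in order from $r_1=r$ to $x_q=x$, and call them the \emph{$k$-segments} of $(r,x)$.

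\begin{corollary}\label{cor:segments}
Each $r_i$ is a top, $x_i$ is the parent of $r_{i+1}$ for $i<q$, and
\[
r_1\leq x_1<r_2\leq x_2<\cdots<r_q\leq x_q .
\]
Moreover, $\size(r_i,x_i)\leq k$ for all $i$, and $q\leq\size(r,x)/k+1$.
\end{corollary}
\begin{proof}
A node whose parent is in another piece is a top, and so is $r$. The order holds since nodes increase along a path. The size bound is Lemma~\ref{lem:pieces}(iii). The segments have different tops and hence lie in different pieces. By Lemma~\ref{lem:pieces}(ii) all but the last of these are heavy, and Lemma~\ref{lem:pieces}(i) bounds their number.
\end{proof}

For $k=1$ every piece is a single node, so the $1$-segments list the nodes of the path.

\section{The Algorithm}\label{sec:algorithm}
We first show how to find the segments of a path in one scan. The algorithm for Theorem~\ref{thm:main}(i) then uses this operation in both of its passes.

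\subsection{Splitting a Path}\label{sec:split}
The operation $\Split(r,x,k)$ reads steps $r,\ldots,x$ of the stream and returns the $k$-segments of $(r,x)$ together with the labels of $r_1,\ldots,r_q$. It uses $x$ only to know when to stop.

We represent a piece by a \emph{record} with six fields: its top, the label of the top, the parent of the top, a \emph{link} to the record of the piece containing this parent, its current size, and a \emph{count} of the registers that hold one of its nodes. The parent and the link are $\nil$ for the piece of $r$. Records come from a pool with a free list, which we reset in constant time at the start of the operation.

For each register $c$ we keep a number $\node[c]$ and a pointer $\piece[c]$. We require that $\node[c]<r$ for all $c$ when the operation starts. Register $c$ is \emph{active} if $\node[c]\geq r$ and $\piece[c]\neq\nil$. For $u=r,\ldots,x$ we process step $u$ as follows.
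\begin{enumerate}
\item Determine a record $P$.
\begin{enumerate}
\item If $u=r$, let $P$ be a new record with top $r$.
\item If $u>r$ and $a_u$ is not active, let $P=\nil$.
\item If $u>r$, $a_u$ is active, and $\piece[a_u]$ has size less than $k$, let $P=\piece[a_u]$.
\item Otherwise let $P$ be a new record with top $u$, parent $\node[a_u]$, and link $\piece[a_u]$.
\end{enumerate}
A new record gets the label of $u$, size $0$, and count $0$.
\item If $P\neq\nil$, add $1$ to its size and to its count.
\item If $c_u$ is active, subtract $1$ from the count of $\piece[c_u]$. If this count is now $0$ and the size is less than $k$, free the record.
\item Set $\node[c_u]:=u$ and $\piece[c_u]:=P$.
\end{enumerate}
After step $x$ we follow the links from $\piece[c_x]$ until we reach $\nil$. The tops of these records are $r_q,\ldots,r_1$, and their parent fields give $x_{q-1},\ldots,x_1$. We return the list in reverse.

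\begin{lemma}\label{lem:split}
$\Split(r,x,k)$ is correct and uses $O(x-r+1)$ time and $O(N+\size(r,x)/k)$ space. On termination $\node[c]\leq x$ for all $c$.
\end{lemma}
\begin{proof}
We claim that the following holds after each step.
\begin{itemize}
\item[(a)] A register is active if and only if it holds a node of $R(r,x)$. In that case $\node$ and $\piece$ give this node and the record of its piece.
\item[(b)] The existing records are exactly those of the heavy pieces and of the light pieces that have a node in a register, and their fields are correct.
\end{itemize}
Before step $r$ no register is active, no node of the region exists, and there are no records. Consider a step $u$ with $r<u\leq x$. The node $u$ belongs to the region if and only if its parent does, which by (a) is when $a_u$ is active. So line 1 implements Definition~\ref{def:pieces}, and this is also true for $u=r$. Lines 2--4 then update the sizes, the counts, and the one register that changes.

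Line 3 frees precisely the record of a light piece whose last node leaves the registers. No register points to this record after line 4. No link points to it either, by Lemma~\ref{lem:pieces}(ii). The piece can never grow again, because the parent of a new node is always in a register. This proves (a) and (b).

After step $x$ the node $x$ is in register $c_x$, so the record of its piece exists. All links lead to heavy pieces, whose records exist as well. The final traversal therefore visits the pieces of the $k$-segments from last to first.

By (b) and Lemma~\ref{lem:pieces}(i), there are never more than $\size(r,x)/k+N+1$ records. Each step takes constant time, and the traversal takes $O(q)=O(x-r+1)$ time. The last claim follows from line 4.
\end{proof}

Call a sequence of operations $\Split(r,x,k)$ \emph{increasing} if each has its $r$ larger than the $x$ of the one before. By the last claim of the lemma, an increasing sequence can share the arrays $\node$ and $\piece$. We initialize them once, with $\node[c]=0$, and do not touch them while skipping the steps between two operations. Hence an increasing sequence needs only one scan of the stream, and takes $O(N)$ time plus constant time per step.

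\subsection{The Two Passes}
Let $k=\lceil\sqrt M\rceil$ and let $x$ denote the last node of the stream.

\paragraph{Pass 1.} Run $\mathcal A$ and perform $\Split(1,x,k)$, stopping when the stream ends. Keep the resulting list $(r_1,x_1),\ldots,(r_q,x_q)$.

\paragraph{Pass 2.} Initialize the arrays again and run $\mathcal A$ from the beginning. For $i=1,\ldots,q$, skip to step $r_i$, perform $\Split(r_i,x_i,1)$, and output the nonempty labels that it returns.

\subsection{Analysis}
Both runs of $\mathcal A$ produce the same stream. By Corollary~\ref{cor:segments} the operations of pass 2 form an increasing sequence, so they can be performed in one run. The $i$th of them returns the labels on the path from $r_i$ to $x_i$. These paths, in order, make up the path from $1$ to $x$. Hence the output is the traceback.

Each pass takes the time of $\mathcal A$, plus $O(N)$, plus constant time per step. This is $O(t)$ in total.

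By Lemma~\ref{lem:split}, pass 1 uses $O(N+M/k)$ space in addition to that of $\mathcal A$, and its list has at most $M/k+1$ entries. In pass 2 we have $\size(r_i,x_i)\leq k$ by Corollary~\ref{cor:segments}, so each operation uses $O(N+k)$ space, which the next one reuses. The total is $O(s+M/k+k)=O(s+\sqrt M)$. This proves Theorem~\ref{thm:main}(i).

\section{Removing the Square Root}\label{sec:levels}
To use less space we split the segments again rather than storing their regions. We cannot afford to keep all the resulting subsegments until a later pass. We therefore run $p$ copies $\mathcal A_1,\ldots,\mathcal A_p$ of $\mathcal A$ side by side, and pause each copy while the ones below it catch up. Every copy has its own memory, arrays, and pool.

Let $b=\lceil M^{1/p}\rceil$. Since $p\leq\log M$ we have $M\leq b^p\leq M^2$, so the powers of $b$ that we use fit in $O(1)$ words. For $1\leq j\leq p$, the procedure $\Report(j,r,x)$ does the following.
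\begin{enumerate}
\item Advance $\mathcal A_j$ to just before step $r$.
\item Perform $\Split(r,x,b^{j-1})$ on $\mathcal A_j$, obtaining $(r_1,x_1),\ldots,(r_q,x_q)$.
\item If $j=1$, output the nonempty labels returned. Otherwise call $\Report(j-1,r_i,x_i)$ for $i=1,\ldots,q$.
\end{enumerate}
We start with $\Report(p,1,x)$, where $x$ is the last node of the stream.

\begin{lemma}\label{lem:levels}
For each $j$, every call $\Report(j,r,x)$ has $\size(r,x)\leq b^j$, and the operations performed on $\mathcal A_j$ form an increasing sequence.
\end{lemma}
\begin{proof}
We use downward induction on $j$. For $j=p$ there is one call, and its region has at most $M\leq b^p$ nodes. A call on level $j<p$ is made for a $b^j$-segment, so Corollary~\ref{cor:segments} gives the size bound. By the same corollary, the calls made by one call $\Report(j+1,r,x)$ concern disjoint intervals of steps within $[r,x]$, in increasing order. The intervals $[r,x]$ on level $j+1$ are themselves disjoint and increasing, by induction.
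\end{proof}

It follows that no copy ever has to move backwards, so line 1 is well defined. Induction on $j$ shows that $\Report(j,r,x)$ outputs the nonempty labels on the path from $r$ to $x$. Each copy runs at most once, and the total time is $O(pt)$. On each level at most one call is in progress. By Lemmas~\ref{lem:split} and~\ref{lem:levels} it uses $O(N+b^j/b^{j-1})=O(N+b)$ space, including its list. Together with the memory of the copies this gives $O(p(s+M^{1/p}))$ space, and Theorem~\ref{thm:main}(ii) follows.

\section{Applications}\label{sec:applications}

\subsection{Hidden Markov Models}
Viterbi's algorithm computes $\delta_1(v)=\pi(v)e(v,o_1)$ and
\[
\delta_i(v)=e(v,o_i)\cdot\max_{u}\;\delta_{i-1}(u)\,a(u,v)\qquad\text{for } i=2,\ldots,T,
\]
keeping two rows. This takes $t=O(mT)$ time and $s=O(n)$ space. We use one register for the root and one for each entry of the two rows. After the root, we emit a step with label $v$ for every entry $\delta_i(v)>0$. Its parent is the root if $i=1$, and otherwise the node of the maximizing entry $\delta_{i-1}(u)$, which is positive and still in its register. A final unlabeled step points to a largest entry of row $T$.

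The stream has at most $nT+2$ steps, and its traceback is the sequence that the full-table algorithm returns. Theorem~\ref{thm:main}(i) gives $O(mT)$ time and $O(n+\sqrt{nT})$ space. If $T\leq n^c$, then Theorem~\ref{thm:main}(ii) with $p=\lceil c\rceil+1$ gives $O(n)$ space. This proves Theorem~\ref{thm:viterbi}.

The method also applies to sampling. Replaying a random computation normally requires storing all its random choices, but here one choice per row is enough.

\begin{corollary}
With unit-cost real arithmetic and access to uniform random reals, a state sequence can be sampled from its exact conditional distribution given $o_1,\ldots,o_T$ in $O(mT)$ time and $O(n+T)$ space.
\end{corollary}
\begin{proof}
Define $\alpha_i(v)$ like $\delta_i(v)$, but with a sum in place of the maximum. Given the observations, $v_T$ is distributed proportionally to $\alpha_T$. Given also $v_{i+1},\ldots,v_T$, the state $v_i$ equals $u$ with probability proportional to $\alpha_i(u)a(u,v_{i+1})$.

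Draw and store independent uniform $U_1,\ldots,U_T\in[0,1)$. For \emph{every} positive entry $\alpha_{i+1}(v)$, choose its parent $u$ with probability proportional to $\alpha_i(u)a(u,v)$ by inverting the cumulative distribution at $U_i$. Choose the last state using $U_T$. With the $U_i$ stored, this is a deterministic algorithm with $t=O(mT)$, $s=O(n+T)$, and $M\leq nT+2$, so Theorem~\ref{thm:main}(i) applies. On the traceback, $v_{i+1},\ldots,v_T$ are determined by $U_{i+1},\ldots,U_T$ and hence are independent of $U_i$. Thus $v_i$ has the required conditional distribution.
\end{proof}

\subsection{Alignments and Paths}
\begin{corollary}\label{cor:applications}
We can report
\begin{itemize}
\item[(i)] an optimal alignment, with linear gap costs, of a string of length $T$ to a walk in a simple directed graph with $n$ character-labeled vertices and $m\geq n$ edges, in $O(mT)$ time and $O(n+T)$ space;
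\item[(ii)] an optimal alignment, with linear gap costs, of a string of length $T$ to a regular expression of size $m$, in $O(mT)$ time and $O(m+T)$ space;
\item[(iii)] an accepting run, if one exists, of a nondeterministic automaton of size $m$ on a string of length $T$, in $O(mT)$ time and $O(m+T)$ space;
\item[(iv)] a shortest walk with at most $h\leq n$ edges between two vertices of a weighted graph with $n$ vertices and $m\geq n$ edges, in $O(hm)$ time and $O(n)$ space;
\item[(v)] an $x$-monotone path with the largest number of turns in a simple arrangement of $n$ nonvertical lines, in $O(n^2)$ time and $O(n)$ space.
\end{itemize}
\end{corollary}
\begin{proof}
In each case a known relaxation algorithm computes the value, and we apply Lemma~\ref{lem:relaxation} and Theorem~\ref{thm:main}.

For (i), Jain et al.~\cite{JZGA2020} compute the optimal cost in $O(mT)$ time and $O(n)$ space. They relax the edges of the alignment graph one layer at a time and keep two layers. Here $M=O(n^2T)$, and $p=3$ gives $M^{1/3}=O(n+T)$. For (ii), Myers and Miller~\cite{MM1989} compute the optimal cost in the same layered manner in $O(mT)$ time and $O(m)$ space, and $\sqrt M=O(m+T)$.

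For (iii), the state-set simulation~\cite{Thompson1968} takes $O(mT)$ time and $O(m)$ space. It adds each state at most once per position of the string, from a state at the same or the previous position. This is a relaxation algorithm with all weights zero. For (iv), perform $h$ rounds of the Bellman--Ford algorithm, computing each row from the previous one. Then $M=O(hn)=O(n^2)$.

For (v), the topological sweep of Edelsbrunner and Guibas~\cite{EG1989} visits all vertices of the arrangement in $O(n^2)$ time and $O(n)$ space, and it visits those on each line from left to right. For each line $g$, keep the largest number $d_g$ of turns on a monotone path ending on the current edge of $g$, initially $0$. At the intersection of $g$ and $g'$, replace $(d_g,d_{g'})$ by $(\max\{d_g,d_{g'}+1\},\max\{d_{g'},d_g+1\})$. With one temporary variable this is a relaxation algorithm with $M=O(n^2)$.
\end{proof}

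The methods for reporting the solution in~\cite{JZGA2020,MM1989,EG1989,CDHX2003} lose, for (i), (ii), (iv), and (v), either a logarithmic factor in time or a polynomial factor in space. In (iii) we return the very run selected by the simulation, so any priority rule that it applies to the transitions is respected.

\subsection{Recurrences on Trees}
When an entry depends on two earlier entries, the solution is a tree and Theorem~\ref{thm:main} does not apply directly. We can still combine it with the evaluation order of Bille and G{\o}rtz~\cite{BG2012}.

Consider a rooted binary tree with $T$ nodes. Each node has a table of $n$ entries, computed deterministically from the tables of its children in $O(m)$ time and $O(n)$ space, where $m\geq n$. Each entry points to one entry in the table of each child. A \emph{solution} consists of the entries reached from a given entry at the root. At each internal node, call a child with a largest subtree heavy and the other child light. Let $\lightdepth(v)$ be the number of light children on the path from the root to $v$, and let $\lambda\leq\log T$ be its maximum~\cite{HT1984}.

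\begin{corollary}
A solution can be found in $O\big(m\sum_v(1+\lightdepth(v))\big)$ time and $O((1+\lambda)n+T)$ space.
\end{corollary}
\begin{proof}
If we always evaluate the heavy child first, a table waits in memory only while a light child is being evaluated. Hence any subtree can be evaluated in $O((1+\lambda)n+T)$ space.

Process the heavy paths from the top down, so that the solution's entry at the top of the current path is known. Evaluate the subtree below this top. For each entry of a node on the path, emit a step whose parent is the entry it points to at the heavy child, or the root of the stream if the node is a leaf. Label the step with the entry and with the entry it points to at the light child, if there is one. End with a step pointing to the known entry. This stream has $O(nT)$ steps. Theorem~\ref{thm:main}(i) gives the solution on the path and at all adjacent light children, using $O(n+T)$ additional space. A node $v$ lies below the tops of $1+\lightdepth(v)$ heavy paths, and its table is computed twice for each of them.
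\end{proof}

The overhead is thus constant for trees of bounded light depth. For balanced trees it remains logarithmic, and we obtain no improvement there.

\section{Lower Bounds}\label{sec:lower}
We now prove Theorem~\ref{thm:lower} by an encoding argument. The algorithm may know its position in the stream and the number of the current pass for free.

Let $X=(X_1,\ldots,X_h)$ be strings of $\ell$ bits each, and let $\beta\in\{0,1\}^h$. We build a stream that places an unlabeled root in register $1$ and then has $h$ \emph{rounds}. Round $i$ consists of the following steps.
\begin{enumerate}
\item Place an unlabeled child of register $1$ in register $2$.
\item For each bit of $X_i$, replace register $1$ by a child labeled with the bit, and replace register $2$ by a child labeled with its complement.
\item Place an unlabeled child of register $1+\beta_i$ in register $1$. This step is \emph{selector} $i$.
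\end{enumerate}
The stream has $1+h(2\ell+2)$ steps, which we will keep at most $M$. Its traceback consists of $h$ \emph{blocks} of $\ell$ bits. Block $i$ is $X_i$ if $\beta_i=0$, and the complement of $X_i$ otherwise.

Run the algorithm on this stream, and consider the pass in which the first bit of block $i$ is written. The block is \emph{early} in this pass if that bit is written before selector $i$ is read in the pass. It is \emph{late} if it is not early and is completed in the same pass. A block that is neither early nor late spans the end of a pass, so there are at most $p-1$ such blocks. We encode $(X,\beta)$ in one of two ways, with one bit to say which.

\paragraph{Case 1: some block $i$ is late.} We record $i$, the number of the pass, and the memory and the output length just before selector $i$ is read in that pass. We also record $\beta$ and all $X_j$ with $j\neq i$. The remainder of the pass does not read $X_i$, so the decoder can simulate it. The simulation writes all of block $i$, which together with $\beta_i$ determines $X_i$. The encoding has at most $h\ell+h-\ell+S+O(\log M)$ bits.

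\paragraph{Case 2: no block is late.} Then at least $h-p+1$ blocks are early, and more than $h/p-1$ of them are early in one pass. We record the number of this pass and the memory and the output length at its start. We also record $X$ and, in order, the bits $\beta_i$ of the blocks that are not early in this pass. The decoder simulates the pass. On arriving at selector $i$, it checks whether the first bit of block $i$ has been written during the pass. If so, comparing this bit with the first bit of $X_i$ gives $\beta_i$. If not, $\beta_i$ is the next recorded bit. The encoding has at most $h\ell+h-h/p+S+O(\log M)$ bits.

\medskip
There are $2^{h\ell+h}$ inputs and their encodings are distinct, so some encoding has at least $h\ell+h$ bits. Therefore
\[
S\geq\min\{\ell,\;h/p\}-O(\log M).
\]
Take $\ell=\lfloor\frac13\sqrt{M/p}\rfloor$ and $h=p\ell$. If $\ell=0$ there is nothing to prove. Otherwise the stream has at most $1+4p\ell^2\leq M$ steps, and we get the first bound of the theorem.

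If $p=1$, no block is early. Indeed, flipping $\beta_i$ changes the correct first bit of block $i$, but nothing that is read before selector $i$. So Case 1 always applies, and $h=1$, $\ell=\lfloor(M-3)/2\rfloor$ gives the second bound. This completes the proof of Theorem~\ref{thm:lower}.

The theorem concerns consecutive passes. It does not conflict with Theorem~\ref{thm:main}(ii), which reads the stream at several positions at once.

\end{document}
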